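\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\PH}{\mathcal{PH}}
\newcommand{\db}{\bar\partial}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{The Streets--Tian problem for singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Streets--Tian and Fino--Vezzoni conjectures for compact complex
spaces with rational singularities. We also characterize the compact
Hermitian-symplectic spaces with arbitrary singularities, and find among them a
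non-K\"ahler log canonical surface with trivial canonical class.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, a \emph{space} is a reduced complex analytic space with countable
topology. A \emph{Hermitian metric} on a space is a $(1,1)$-form $\omega$ that is
locally the restriction of a smooth positive definite form under an embedding in
$\C^N$. It is \emph{pluriclosed} if $\partial\db\omega=0$. The space is
\emph{Hermitian-symplectic} if some Hermitian metric is the $(1,1)$-part of a
closed real $2$-form; such a metric is pluriclosed. The space is \emph{K\"ahler}
if it is covered by open sets carrying smooth strictly plurisubharmonic functions
whose differences are locally real parts of holomorphic functions. A space of
pure dimension $n$ is \emph{balanced} if it has a smooth closed strictly positive
$(n-1,n-1)$-form.

Streets and Tian asked whether compact Hermitian-symplectic manifolds are
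K\"ahler (\cite{StTi}). Fino and Vezzoni asked the same about compact balanced
manifolds with a pluriclosed metric (\cite{FiVe}). Chiose answered both questions
for manifolds in Fujiki's class $\mathcal C$, that is, those bimeromorphic to
K\"ahler manifolds (\cite{Ch}). Very recently both were answered affirmatively for
all manifolds by Chen and Zheng (\cite{ChZh1, ChZh2}), and the second one also by
Conti and Marigliano (\cite{CoMa}).

Contractions and degenerations lead to singular spaces, where less is known.
Gauduchon metrics and balanced forms on such spaces are studied in
\cite{Pan, FuXi}. There are K\"ahler criteria for singular spaces
(\cite{CoTo, DaHaPa, HaLiXi}), which start from a closed $(1,1)$-class or from a
space in class $\mathcal C$. Passing to a resolution does not settle the two
questions, because a normal surface with a projective resolution need not be
K\"ahler (\cite{Gr, Mo}). We know of no earlier answer to either question for
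singular spaces. Our first result covers, in particular, all spaces with log
terminal singularities.

\begin{theorem}\label{thm11}
Let $X$ be a compact connected normal space of dimension at least two with
rational singularities. If $X$ is Hermitian-symplectic, or if $X$ is balanced and
has a pluriclosed metric, then $X$ is K\"ahler.
\end{theorem}

For arbitrary singularities, we can say exactly how the Hermitian-symplectic and
K\"ahler conditions differ. Let $X$ be a compact space. Call a class in
$H^2(X,\R)$, or a closed real $2$-form on $X$, \emph{numerically K\"ahler} if
every irreducible analytic subset of positive dimension has a K\"ahler resolution
on which the $(1,1)$-component of the pulled-back class is big. This is a variant
of the Demailly--P\u{a}un classes of \cite{BaLe}.

\begin{theorem}\label{thm12}
Let $X$ be a compact space.
\begin{enumerate}
\item $X$ is Hermitian-symplectic if and only if $H^2(X,\R)$ contains a
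numerically K\"ahler class. In particular, such a space is in class $\mathcal C$.
\item $X$ is K\"ahler if and only if the kernel of $H^2(X,\R)\to H^2(X,\OO_X)$
contains a numerically K\"ahler class.
\end{enumerate}
\end{theorem}

The two conditions differ already for log canonical surfaces.

\begin{theorem}\label{thm13}
There is a compact normal Hermitian-symplectic surface with trivial canonical
class, smooth except for one cusp, on which no Hermitian metric is closed.
\end{theorem}

The theorems on manifolds are used as black boxes, and they supply positivity only
on resolutions. To bring it down to the singular space, we add one subvariety at a
time. This is modelled on P\u{a}un's method of patching potentials (\cite{Pa},
Proposition 3.3 in \cite{DePa}; see also \cite{CoTo, DaHaPa}). A numerically
K\"ahler class need not have local potentials, so we patch $1$-forms instead.

Section \ref{sec2} collects what we need about manifolds and resolutions.
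Section \ref{sec3} carries out the patching. In Section \ref{sec4}, we prove
Theorems \ref{thm11} and \ref{thm12} and deduce a stability statement for
arbitrary proper maps. The surface of Theorem \ref{thm13} is given in
Section \ref{sec5}.

\section{Theorems on manifolds and good resolutions}\label{sec2}

A smooth form on a space is locally the restriction of a smooth form on an open
set of $\C^N$, and two forms are identified if they agree on the regular locus.
Forms can be pulled back by arbitrary holomorphic maps (\S1 in \cite{De}).
Integration assigns a real cohomology class to each closed real form, compatibly
with pull-backs, and every class arises in this way (\cite{BlHe}). A real
$(1,1)$-form is \emph{positive at} $x$ if it has a local extension that is
positive definite at $x$. This is an open condition on $x$.

For a real $1$-form $e$, put $e^c=\frac{i}{2\pi}(e^{0,1}-e^{1,0})$, and write
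$d^cu=(du)^c$. Every real $1$-form is of the form $e^c$, and $e\wedge e^c$ is a
semipositive $(1,1)$-form. Expanding $(dw+e/2)\wedge(dw+e/2)^c\ge0$ gives
\begin{equation}\label{eq21}
\bigl(dw\wedge(d^cw+e^c)\bigr)^{1,1}\ \ge\ -\tfrac14\, e\wedge e^c .
\end{equation}

We quote three results.

\begin{theorem}\label{thm21}
A compact complex manifold with a pluriclosed metric is K\"ahler in each of the
following cases:
\begin{enumerate}
\item it is Hermitian-symplectic \textup{(Corollary 2 in \cite{ChZh2})};
\item it is balanced \textup{(Theorem 1 in \cite{ChZh1}, Theorem A in
\cite{CoMa})};
\item it is in class $\mathcal C$ \textup{(\cite{Ch})}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem 1.1 in \cite{FuXi}]\label{thm22}
Every resolution of a compact balanced space of pure dimension at least two is
balanced.
\end{theorem}

\begin{theorem}[Theorems 4.2, 2.12 and 3.2 in \cite{DePa}]\label{thm23}
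Let $(M,\kappa)$ be a compact connected K\"ahler manifold of dimension $m$, and
let $\alpha$ be a closed real $(1,1)$-form.
\begin{enumerate}
\item If $\int_W(\alpha+t\kappa)^{\dim W}>0$ for all $t\ge0$ and all irreducible
analytic subsets $W$, then $[\alpha]$ is a K\"ahler class.
\item If $[\alpha]$ is nef and $\int_M\alpha^m>0$, then $[\alpha]$ is big.
\item If $[\alpha]$ is big, then outside a proper analytic subset there is a smooth
function $u$, bounded above, with $\alpha+dd^cu\ge\delta\kappa$ for some
$\delta>0$.
\end{enumerate}
\end{theorem}

The next lemma is essentially known. The volume computation in its proof also
appears in \cite{Ch, ChZh2}.

\begin{lemma}\label{lem24}
Let $(M,\kappa)$ be a compact connected K\"ahler manifold, and let $\omega$ be a
real $(1,1)$-form with $\partial\db\omega=0$.
\begin{enumerate}
\item We can write $\omega=\alpha+(da)^{1,1}$, where $\alpha$ is a closed real
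$(1,1)$-form and $a$ is a real $1$-form. The form $\alpha$ is unique up to a
$dd^c$-exact form.
\item If $\omega\ge0$ and $\omega$ is positive definite somewhere, then $[\alpha]$
is big.
\end{enumerate}
\end{lemma}

\begin{proof}
By the $\partial\db$-lemma, $\partial\omega=\partial\db v$ for a $(1,0)$-form $v$,
and we take $a=v+\bar v$. A closed form of the shape $(da)^{1,1}$ is orthogonal to
all harmonic forms, so it is $dd^c$-exact. This proves (1).

For (2), put $\beta=(da)^{2,0}$. If $W$ is an irreducible analytic subset of
dimension $k$ and $t\ge0$, then Stokes' theorem gives
\begin{align*}
\int_W(\alpha+t\kappa)^k
&=\int_W(\omega+t\kappa+\beta+\bar\beta)^k\\
&=\sum_j\frac{k!}{j!\,j!\,(k-2j)!}
\int_W(\omega+t\kappa)^{k-2j}\wedge\beta^j\wedge\bar\beta^j
\ \ge\ \int_W(\omega+t\kappa)^k ,
\end{align*}
since every term of the sum is nonnegative. By Theorem \ref{thm23}(1),
$[\alpha+t\kappa]$ is K\"ahler for $t>0$, so $[\alpha]$ is nef. The case $W=M$,
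$t=0$ and Theorem \ref{thm23}(2) show that it is big.
\end{proof}

Let $V$ be a compact irreducible space. A resolution $\rho:\wt V\to V$ will be
called \emph{good} if it is a finite composition of blow-ups. Good resolutions
exist, and we use the following standard facts about them.

\begin{itemize}
\item[(R1)] Every resolution of $V$ is dominated by a good one, through a
projective map (\cite{Hi}). A compact manifold that is projective over a K\"ahler
manifold is K\"ahler, and big classes stay big under modifications. So the
resolutions in the definition of a numerically K\"ahler class may be taken to be
good.
\item[(R2)] There is an effective divisor $E$ on $\wt V$ such that $-E$ is
$\rho$-ample. Hence $\OO(-E)$ has a metric whose Chern form $\theta$ is positive
on $\ker d\rho$ at every point. For the canonical section $s$ of $\OO(E)$, we have
$dd^c\log|s|=\theta$ outside $E$.
\item[(R3)] Let $\theta'$ be any smooth real $(1,1)$-form on $\wt V$ that is
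positive on $\ker d\rho$. Let $\gamma$ be a real $(1,1)$-form on $V$ that is
positive at all points of a compact set $B$. Along $\rho^{-1}(B)$, the form
$\rho^*\gamma$ is semipositive with kernel $\ker d\rho$. By compactness,
$\rho^*\gamma+\varepsilon\theta'$ is positive definite there for all small
$\varepsilon>0$.
\end{itemize}

\begin{remark}\label{rem25}
The form $\theta$ is closed. So by (R3), if $V$ has a pluriclosed metric or is
Hermitian-symplectic, then the same holds for its good resolutions.
\end{remark}

\section{Construction of a taming form}\label{sec3}

We say that a form $\Omega$ \emph{has potentials} $\psi_j$ if
$\Omega=dd^c\psi_j$ on the members of an open cover, where the $\psi_j$ are smooth
real functions and the $\psi_j-\psi_k$ are locally real parts of holomorphic
functions. In this section, $X$ is a space, possibly non-compact, and $Z\subset X$
is a compact analytic subset. We first deal with the directions transverse to $Z$.

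\begin{lemma}\label{lem31}
Let $Z'\subset Z$ be an analytic subset such that $Z\setminus Z'$ is smooth. Let
$\gamma$ be a real $(1,1)$-form on $X$ that is positive at the points of $Z'$ and
restricts to a positive definite form on the manifold $Z\setminus Z'$. Then there
is a smooth function $\varphi$ on $X$ such that $\gamma+dd^c\varphi$ is positive
at all points of $Z$.

If $\gamma$ has potentials $\psi_j$ that are strictly plurisubharmonic near $Z'$,
then we can make the $\psi_j+\varphi$ strictly plurisubharmonic near $Z$.
\end{lemma}

\begin{proof}
Cover $Z$ by finitely many open sets on which its ideal has generators $g_{pq}$.
Take smooth functions $\chi_p\ge0$, compactly supported in these sets, with
$\sum\chi_p>0$ on $Z$. Put $h=\sum_{p,q}\chi_p|g_{pq}|^2$.

Fix $z\in Z$, an embedding of a neighborhood of $z$ in $\C^N$, and an extension
$\tilde\gamma$ of $\gamma$. If $z\in Z'$, choose them so that $\tilde\gamma$ is
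positive definite at $z$. Let $f_l$ be generators of the ideal of $X$ near $z$.
After extending the $\chi_p$ smoothly and the $g_{pq}$ holomorphically, we get an
extension
$$\tilde h=\sum_{p,q}\chi_p|g_{pq}|^2+\sum_l|f_l|^2$$
of $h$. At the points of $Z$ near $z$,
$$dd^c\tilde h=\sum_{p,q}\chi_p\,dd^c|g_{pq}|^2+\sum_l dd^c|f_l|^2\ \ge\ 0.$$
If $z\notin Z'$, the kernel of this form at $z$ is $T_zZ$, on which $\tilde\gamma$
is positive. So in either case $\tilde\gamma+C\,dd^c\tilde h$ is positive definite
at $z$ for some $C>0$. This persists at nearby points of $Z$, and at those points
it persists when $C$ increases. As $Z$ is compact, $\varphi=Ch$ works for large
$C$.

For the last assertion, run the same argument with
$\tilde\gamma=dd^c\tilde\psi_j$. Here $\tilde\psi_j$ is an extension of $\psi_j$,
chosen strictly plurisubharmonic if $z\in Z'$.
\end{proof}

\begin{proposition}\label{prop32}
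Let $\Omega$ be a closed real $2$-form on $X$ whose restriction to $Z$ is
numerically K\"ahler.
\begin{enumerate}
\item There is a smooth real $1$-form $a$ on $X$ such that $(\Omega+da)^{1,1}$ is
positive at all points of $Z$.
\item If $\Omega$ has potentials $\psi_j$, then there is a smooth function
$\varphi$ on $X$ such that the $\psi_j+\varphi$ are strictly plurisubharmonic near
$Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim Z$ and, for fixed dimension, on the number of
irreducible components of that dimension. If $Z$ is finite, we apply Lemma
\ref{lem31} with $Z'=\emptyset$.

Otherwise, let $V$ be a component of maximal dimension. By (R1), there is a good
K\"ahler resolution $\rho:\wt V\to V$ such that the $(1,1)$-component of
$[\rho^*\Omega]$ is big. Let $\alpha$ be a closed $(1,1)$-form representing this
component. By Theorem \ref{thm23}(3), there are a K\"ahler form $\kappa$ and a
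function $u$, bounded above and smooth outside a proper analytic subset $S$, such
that
$$\alpha+dd^cu\ge2\kappa\quad\text{on }\wt V\setminus S.$$
Choose a proper analytic subset $B\subset V$ that contains $\rho(S)$, $\rho(E)$
and the singular points of $Z$ lying on $V$, and outside which $\rho$ is an
isomorphism. Let $Z'$ be the union of $B$ and the other components of $Z$, and put
$A=\rho^{-1}(B)$. Then
$$Z\setminus Z'=V\setminus B\simeq\wt V\setminus A.$$
We apply the induction hypothesis to $Z'$ and change $\Omega$ accordingly, which
does not change $[\rho^*\Omega]$. So we may assume that $\Omega^{1,1}$ is positive
at the points of $Z'$ and, in case (2), that the $\psi_j$ are strictly
plurisubharmonic near $Z'$.

\medskip

We claim that there is a real $1$-form $b$ with compact support in
$\wt V\setminus A$ such that $(\rho^*\Omega+db)^{1,1}>0$ on $\wt V\setminus A$.

Take a quasi-plurisubharmonic function $\ell_0$ on $\wt V$ that is smooth outside
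$A$ and has logarithmic poles along $A$ (Lemma 2.1 in \cite{DePa}). With $s$ as in
(R2), let $\ell$ be the sum of $\log|s|$ and a small positive multiple of
$\ell_0$. Then $\ell$ tends to $-\infty$ along $A$, and $dd^c\ell\ge\theta'$
outside $A$, for a smooth form $\theta'$ on $\wt V$ that is positive on
$\ker d\rho$. By (R3), we can choose first $\varepsilon>0$, and then
$\delta\in(0,1)$ and a neighborhood $N$ of $A$, such that
\begin{align}
\gamma_0&:=\rho^*\Omega^{1,1}>0
  &&\text{on }N\setminus A,\label{eq31}\\
\gamma_1&:=\rho^*\Omega^{1,1}+\varepsilon\,dd^c\ell\ge\delta\kappa
  &&\text{on }N\setminus A,\label{eq32}\\
\gamma_2&:=\alpha+dd^c(u+2\varepsilon\ell)\ge\delta\kappa
  &&\text{on }\wt V\setminus A.\label{eq33}
\end{align}
By the Hodge decomposition, there is a real $1$-form $e$, smooth on all of
$\wt V$, with
$$(\rho^*\Omega+de^c)^{1,1}=\alpha.$$

First we pass from $\gamma_2$ to $\gamma_1$. The function $w=u+\varepsilon\ell$
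tends to $-\infty$ along $A$. Choose $R$ with $\{w\le-R\}\subset N$. Let
$\chi:\R\to[0,1]$ be a smooth nondecreasing function that equals $1$ on
$[-R,\infty)$ and vanishes near $-\infty$. Since $e$ is bounded, we can let $\chi$
vary so slowly that $(\sup\chi')\,e\wedge e^c\le\delta\kappa$. Put
$$b_1=\varepsilon\,d^c\ell+\chi(w)\,(d^cw+e^c).$$
By \eqref{eq21}, \eqref{eq32} and \eqref{eq33}, we have on $\wt V\setminus A$
\begin{align*}
(\rho^*\Omega+db_1)^{1,1}
&=(1-\chi(w))\gamma_1+\chi(w)\gamma_2
  +\chi'(w)\bigl(dw\wedge(d^cw+e^c)\bigr)^{1,1}\\
&\ge\tfrac34\,\delta\kappa .
\end{align*}

Next we pass from $\gamma_1$ to $\gamma_0$. Let $N'\subset N$ be an open
neighborhood of $A$ on which $\chi(w)=0$, and choose $R'$ with
$\{\ell\le-R'\}\subset N'$. Let $F$ be a smooth convex function that is constant
near $-\infty$ and satisfies $F(t)=t$ for $t\ge-R'$. Thus $0\le F'\le1$. Put
$$b=\varepsilon\,d^cF(\ell)+\chi(w)\,(d^cw+e^c).$$
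This form vanishes near $A$ and equals $b_1$ on $\{\ell>-R'\}$. On
$N'\setminus A$, \eqref{eq31} and \eqref{eq32} give
$$(\rho^*\Omega+db)^{1,1}\ge(1-F'(\ell))\gamma_0+F'(\ell)\gamma_1>0.$$
This proves the claim.

\medskip

The set $Z\setminus Z'$ is a closed submanifold of $X\setminus Z'$. So a partition
of unity extends $b$ to a smooth $1$-form on $X$ that vanishes near $Z'$. Lemma
\ref{lem31}, applied to $\gamma=(\Omega+db)^{1,1}$, proves (1).

In case (2), we have $\alpha=\rho^*\Omega+dd^cf$ for a smooth function $f$ on
$\wt V$. Replacing $\alpha$ by $\rho^*\Omega$ and $u$ by $u+f$, we may take $e=0$
above. Then $b=d^c\varphi_0$, where $\varphi_0=\varepsilon F(\ell)+G(w)$ and
$G'=\chi$. For a suitable choice of the primitive $G$, the function $\varphi_0$
vanishes near $A$. We extend it to a smooth function on $X$ that vanishes near
$Z'$ and apply the last assertion of Lemma \ref{lem31} to $\Omega+dd^c\varphi_0$.
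\end{proof}

\section{The K\"ahler criteria}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm12}]
Let $\Omega$ be a closed real $2$-form such that $\omega=\Omega^{1,1}$ is a
Hermitian metric. Let $\rho:\wt V\to V$ be a good resolution of an irreducible
analytic subset of positive dimension. By Remark \ref{rem25} and Theorem
\ref{thm21}(1), $\wt V$ is K\"ahler. Let $\alpha$ represent the $(1,1)$-component
of $[\rho^*\Omega]$. Then $\rho^*\omega=\alpha+(da)^{1,1}$ for some $a$, so
$[\alpha]$ is big by Lemma \ref{lem24}. Thus $\Omega$ is numerically K\"ahler.
Conversely, a numerically K\"ahler class is represented by a closed form, and we
apply Proposition \ref{prop32}(1) with $Z=X$. This proves (1).

For (2), let $\PH_X$ be the sheaf of real parts of holomorphic functions. Taking
imaginary parts gives an exact sequence $0\to\R\to\OO_X\to\PH_X\to0$, and hence an
exact sequence
$$H^1(X,\PH_X)\to H^2(X,\R)\to H^2(X,\OO_X).$$
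By a partition of unity, each class in $H^1(X,\PH_X)$ is given by a cocycle
$\psi_j-\psi_k$ with smooth $\psi_j$. After pulling back to any manifold, its
image in real cohomology is the class of the form $dd^c\psi_j$, up to a universal
nonzero real factor. So the kernel in (2) contains a numerically K\"ahler class if
and only if there is a numerically K\"ahler form with potentials. A K\"ahler
metric is such a form, by the first paragraph. Conversely, such a form gives a
K\"ahler metric by Proposition \ref{prop32}(2).
\end{proof}

Now let $X$ be a compact connected normal space of dimension at least two, and let
$\pi:Y\to X$ be a resolution. Consider the condition
\begin{equation}\label{eq41}
R^1\pi_*\R\to R^1\pi_*\OO_Y\ \text{ is surjective.}
\end{equation}
It does not depend on $\pi$, because the first direct images of $\R$ and $\OO$
vanish for a modification between manifolds. It holds when $X$ has rational
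singularities. So Theorem \ref{thm11} is contained in the following statement.

\begin{theorem}\label{thm41}
Assume that $X$ satisfies \eqref{eq41} and has a pluriclosed metric $\omega$. If
$X$ is Hermitian-symplectic, balanced, or in class $\mathcal C$, then $X$ is
K\"ahler.
\end{theorem}

For rational singularities, the descent step in the proof is close to Lemma 3.3 in
\cite{HoPe}.

\begin{proof}
Take $\pi$ to be good. In each of the three cases, $Y$ is K\"ahler by Remark
\ref{rem25} and Theorems \ref{thm21} and \ref{thm22}. By Lemma \ref{lem24}, we can
write
$$\pi^*\omega=\alpha+(da)^{1,1}$$
with $\alpha$ closed.

\medskip

We first show that each $x\in X$ has a neighborhood $U$ such that $\alpha$ is
$dd^c$-exact on $\pi^{-1}(U)$. Choose a composition $\mu:Y'\to Y$ of blow-ups with
smooth centers such that, for $p=\pi\circ\mu$, the set $F=p^{-1}(x)$ is a simple
normal crossing divisor $\bigcup F_i$. The group $H^*(F,\R)$ is the direct limit of
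the groups $H^*(p^{-1}(U),\R)$. It is also computed by the Mayer--Vietoris double
complex of smooth forms on the intersections of the $F_i$.

If $h$ is pluriharmonic near $F$, then it is constant on each $F_i$, so $d^ch$
restricts to zero on each $F_i$. Hence $d^ch$ is exact near $F$, and $h$ is the
real part of a holomorphic function there. That function descends to $X$ by
normality. It follows that
\begin{equation}\label{eq42}
\pi_*\PH_Y=\PH_X\quad\text{and, by the same argument,}\quad\mu_*\PH_{Y'}=\PH_Y .
\end{equation}

The form $p^*\omega$ restricts to zero on the K\"ahler manifold $F_i$. By the
uniqueness in Lemma \ref{lem24}(1), we have $\mu^*\alpha|_{F_i}=dd^c\phi_i$ for
smooth functions $\phi_i$. The difference $\phi_i-\phi_j$ is pluriharmonic, hence
locally constant, on $F_i\cap F_j$. So the primitives $d^c\phi_i$ agree on the
intersections, and $\mu^*\alpha$ is zero in $H^2(F,\R)$. Therefore
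$\mu^*\alpha=d\xi$ on $p^{-1}(U)$, for some $U$ and some real $1$-form $\xi$.

The form $\xi^{0,1}$ is $\db$-closed. By \eqref{eq41}, after shrinking $U$, we can
write $\xi^{0,1}=\tau^{0,1}+\db g$, where $\tau$ is a closed real $1$-form and $g$
is a smooth function. Then $\xi=\tau+\db g+\partial\bar g$, and so
$$\mu^*\alpha=\partial\db(g-\bar g)=dd^c\psi'$$
for a smooth real function $\psi'$ on $p^{-1}(U)$. Locally over $Y$, the function
$\psi'$ differs from the pull-back of a potential of $\alpha$ by a pluriharmonic
function. By \eqref{eq42}, it descends to a smooth potential of $\alpha$ on
$\pi^{-1}(U)$.

\medskip

Next, we descend the class of $\alpha$. Cover $X$ by finitely many such sets $U_j$,
with $\alpha=dd^cv_j$ on $\pi^{-1}(U_j)$. By \eqref{eq42},
$v_j-v_k=\pi^*h_{jk}$ for a cocycle $h_{jk}$ with values in $\PH_X$. Write
$h_{jk}=\psi_j-\psi_k$ with $\psi_j$ smooth on $U_j$, and let $\eta$ be the form
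with potentials $\psi_j$. The functions $v_j-\pi^*\psi_j$ patch together on $Y$, so
$\alpha-\pi^*\eta$ is $dd^c$-exact. Hence, for some real $1$-form $a'$,
\begin{equation}\label{eq43}
\pi^*(\omega-\eta)=(da')^{1,1}.
\end{equation}

\medskip

It remains to see that $\eta$ is numerically K\"ahler, since Proposition
\ref{prop32}(2) then finishes the proof. Let $V\subset X$ be an irreducible
analytic subset of positive dimension, possibly contained in the singular locus.
Let $\rho:\wt V\to V$ be a good resolution. Choose an irreducible component of
$Y\times_X\wt V$ that dominates $\wt V$, and let $W$ be a good resolution of it.
Then $W$ is projective over $Y$, so it is K\"ahler, and we have a surjection
$q:W\to\wt V$. Thus $\wt V$ is in class $\mathcal C$ (\cite{Va}). It is K\"ahler by
Remark \ref{rem25} and Theorem \ref{thm21}(3).

By Lemma \ref{lem24}, we have $\rho^*\omega=\alpha_V+(da_V)^{1,1}$, where
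$\alpha_V$ is closed and $[\alpha_V]$ is big. Pull this equation and \eqref{eq43}
back to $W$. The uniqueness in Lemma \ref{lem24}(1) gives
$q^*[\alpha_V]=q^*[\rho^*\eta]$. Since $W$ is K\"ahler and $q$ is surjective, $q^*$
is injective on real cohomology. So $[\rho^*\eta]=[\alpha_V]$ is big.
\end{proof}

\begin{remark}\label{rem42}
Condition \eqref{eq41} also holds at a simple elliptic surface singularity. There
the map is the isomorphism $H^1(E,\R)\to H^1(E,\OO_E)$ for the exceptional elliptic
curve $E$. A log canonical surface singularity is rational, simple elliptic or a
cusp, so among these only cusps are left out.
\end{remark}

Small deformations of a singular K\"ahler space $Z$ need not be K\"ahler
(\cite{Mo}). Bingener proved that they are K\"ahler if
$H^2(Z,\R)\to H^2(Z,\OO_Z)$ is surjective (\cite{Bi}). The following consequence of
our results needs no hypothesis on the singularities or the cohomology of $Z$.

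\begin{corollary}\label{cor43}
Let $Z$ be a compact analytic subset of a space $X$, and assume that $Z$ is
K\"ahler or, more generally, Hermitian-symplectic. Then $Z$ has a
Hermitian-symplectic neighborhood in $X$. Every compact analytic subset of this
neighborhood is in class $\mathcal C$, and it is K\"ahler if it is normal with
rational singularities.
\end{corollary}

\begin{proof}
By Theorem \ref{thm12}, $Z$ has a numerically K\"ahler class. This class extends to
a neighborhood of $Z$, where it is represented by a closed form. Proposition
\ref{prop32}(1) gives the first assertion. The rest follows by restriction from
Theorems \ref{thm11} and \ref{thm12}.
\end{proof}

In particular, this applies to the reduced fibers near a K\"ahler fiber of any
proper holomorphic map, flat or not.

\section{The example}\label{sec5}

Contracting a plane cubic after blowing up ten of its points is a classical source
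of non-projective surfaces. We use the nodal cubic
$\{xyz=y^3-x^3\}\subset\PP^2$, whose normalization is
$$\nu(t)=[\,t:t^2:t^3-1\,].$$
Its node is $\nu(0)=\nu(\infty)$. Choose distinct numbers $t_1,\dots,t_{10}\in\C$
with
$$|t_i|>1\quad\text{for all }i.$$
Let $Y$ be the blow-up of $\PP^2$ at the points $\nu(t_i)$, with exceptional curves
$E_i$. Let $D$ and $L$ be the strict transforms of the cubic and of the line
$\{z=0\}$, and write $\nu$ also for the normalization $\PP^1\to D\subset Y$. The
curve $L$ meets $D$ transversally at the three points with $t^3=1$.

Since $D^2=-1$, there is a contraction $\pi:Y\to X$ of $D$ to a normal point
(\cite{Gr}). This point is a cusp, because $D$ is a nodal rational curve. Since
$K_Y+D\sim0$, the canonical class of $X$ is trivial. So the following statement
proves Theorem \ref{thm13}. Its proof does not use Theorems \ref{thm21} and
\ref{thm22}.

\begin{theorem}\label{thm51}
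The surface $X$ is Hermitian-symplectic, but it has no closed Hermitian metric.
\end{theorem}

\begin{proof}
The divisor $P=L+3D$ is big, and $P\cdot D=0$. Topologically, $X$ is obtained from
$Y$ by collapsing $D$, so the sequence
$$H^2(X,\R)\to H^2(Y,\R)\to H^2(D,\R)$$
is exact. Hence $[P]=\pi^*c$ for some $c\in H^2(X,\R)$. Let $C\ne D$ be an
irreducible curve on $Y$. Then $L\cdot C$ and $D\cdot C$ are nonnegative. The first
is positive unless $C$ is some $E_i$, and in that case the second equals $1$. So
$P\cdot C>0$, and $c$ is numerically K\"ahler. By Proposition \ref{prop32}(1), $X$
is Hermitian-symplectic.

\medskip

Suppose that $\omega$ is a closed Hermitian metric on $X$. We write
$$[\pi^*\omega]=k[L]-\sum_i m_i[E_i],\qquad m_i=\int_{E_i}\pi^*\omega>0 .$$
The map $\pi\circ\nu$ is constant, so $\nu^*\pi^*\omega=0$. In particular,
$3k=\sum m_i$. By the Poincar\'e--Lelong formula and the $\partial\db$-lemma on
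$Y$, there is a function $u$, smooth except for logarithmic singularities along $L$
and the $E_i$, such that
$$dd^cu=k\,\delta_L-\sum_i m_i\,\delta_{E_i}-\pi^*\omega .$$
Here $\delta_C$ is the current of integration over $C$. Pulling back to $\PP^1$, we
find
$$u(\nu(t))=k\log|t^3-1|-\sum_i m_i\log|t-t_i|+\text{const}.$$
The node of $D$ lies neither on $L$ nor on any $E_i$, so $u$ is continuous there.
The values at $t=0$ and $t=\infty$ must therefore agree, which gives
$$\sum_i m_i\log|t_i|=0.$$
This is impossible, since every term is positive.
\end{proof}

For a complex torus $T$, the product $X\times T$ is again Hermitian-symplectic and
log canonical, with trivial canonical class. A closed Hermitian metric on it would
restrict to one on $X$. So the Streets--Tian statement fails for log canonical
spaces in every dimension at least two.

\begin{thebibliography}{DaHaPa}

\bibitem[BaLe]{BaLe} B. Bakker and C. Lehn, \emph{The global moduli theory of
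symplectic varieties}, J. Reine Angew. Math. 790 (2022).

\bibitem[Bi]{Bi} J. Bingener, \emph{On deformations of K\"ahler spaces. I},
Math. Z. 182 (1983).

\bibitem[BlHe]{BlHe} T. Bloom and M. Herrera, \emph{De Rham cohomology of an
analytic space}, Invent. Math. 7 (1969).

\bibitem[ChZh1]{ChZh1} S. Chen and F. Zheng, \emph{Fino--Vezzoni conjecture in
arbitrary dimension}, arXiv:2612.25977.

\bibitem[ChZh2]{ChZh2} S. Chen and F. Zheng, \emph{The verification of the
Streets--Tian conjecture}, arXiv:2612.28035.

\bibitem[Ch]{Ch} I. Chiose, \emph{Obstructions to the existence of K\"ahler
structures on compact complex manifolds}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem[CoTo]{CoTo} T. C. Collins and V. Tosatti, \emph{A singular
Demailly--P\u{a}un theorem}, arXiv:1508.05668.

\bibitem[CoMa]{CoMa} D. Conti and L. Marigliano, \emph{Pluriclosed and balanced
metrics on compact complex manifolds}, arXiv:2612.39756.

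\bibitem[DaHaPa]{DaHaPa} O. Das, C. Hacon and M. P\u{a}un, \emph{On the
$4$-dimensional minimal model program for K\"ahler varieties}, Adv. Math. 443
(2024).

\bibitem[De]{De} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et
caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines},
M\'em. Soc. Math. France 19 (1985).

\bibitem[DePa]{DePa} J.-P. Demailly and M. P\u{a}un, \emph{Numerical
characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of
Math. 159 (2004).

\bibitem[FiVe]{FiVe} A. Fino and L. Vezzoni, \emph{Special Hermitian metrics on
compact solvmanifolds}, J. Geom. Phys. 91 (2015).

\bibitem[FuXi]{FuXi} J. Fu and W. Xia, \emph{Resolutions of compact balanced
spaces}, arXiv:2610.21728.

\bibitem[Gr]{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle
analytische Mengen}, Math. Ann. 146 (1962).

\bibitem[HaLiXi]{HaLiXi} C. Hacon, Y. Li and L. Xie, \emph{Fujiki class
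$\mathcal C$ varieties and a K\"ahler criterion}, arXiv:2608.20588.

\bibitem[Hi]{Hi} H. Hironaka, \emph{Flattening theorem in complex-analytic
geometry}, Amer. J. Math. 97 (1975).

\bibitem[HoPe]{HoPe} A. H\"oring and T. Peternell, \emph{Minimal models for
K\"ahler threefolds}, Invent. Math. 203 (2016).

\bibitem[Mo]{Mo} B. Moishezon, \emph{Singular K\"ahlerian spaces}, in
Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975.

\bibitem[Pan]{Pan} C.-M. Pan, \emph{Singular Gauduchon metrics},
arXiv:2106.06259.

\bibitem[Pa]{Pa} M. P\u{a}un, \emph{Sur l'effectivit\'e num\'erique des images
inverses de fibr\'es en droites}, Math. Ann. 310 (1998).

\bibitem[StTi]{StTi} J. Streets and G. Tian, \emph{A parabolic flow of pluriclosed
metrics}, Int. Math. Res. Not. (2010), no. 16.

\bibitem[Va]{Va} J. Varouchas, \emph{K\"ahler spaces and proper open morphisms},
Math. Ann. 283 (1989).

\end{thebibliography}
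\end{document}
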